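\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calD}{\mathcal D}
\newcommand{\calX}{\mathcal X}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\qed}{\hspace*{\fill}$\square$\bigskip}

\title{An inverse function theorem for adapted perturbations of identity on the Wiener space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} {\small On the classical Wiener space $(W,H,\mu)$ we consider $U=I_W+u$, where $u$ is adapted, its Girsanov exponential has mean one, and it has a weak derivative along $H$ whose operator norm is integrable. We prove that $U$ is almost surely invertible as soon as the linear equation $\xi+\nabla u\,\xi=k$ has an adapted solution for every adapted $k$. This condition is also necessary for $U$ to have an inverse which is differentiable along adapted directions. No estimate on $\xi$ is assumed, and $\nabla u$ need not be compact. In particular $U$ is invertible when $\nabla u$ has spectral radius less than one, so the exponential moment in the theorem of \"Ust\"unel and Zakai can be dropped. Examples show that the integrability and the bound on the spectral radius are optimal, and that pointwise invertibility of $I_H+\nabla u$ is neither necessary nor sufficient.}

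\section{Introduction}

Let $W=C_0([0,1],\R^d)$ carry the Wiener measure $\mu$ and the completed filtration $(\calF_t)$ of the coordinate process. Let $H$ be the Cameron--Martin space, with norm $|h|^2=\int_0^1|\dot h_s|^2ds$. We study maps $U=I_W+u$, where $u:W\to H$ has an adapted Lebesgue density $\dot u$ and
\begin{equation}\label{gir}
E[\rho(-\delta u)]=1,\qquad \rho(-\delta u)=\exp\Big(-\int_0^1\dot u_s\cdot dW_s-\frac12|u|^2\Big).
\end{equation}
Such a map is \emph{almost surely invertible} if there is a Borel map $V$ with $V\mu\ll\mu$ and $U\circ V=V\circ U=I_W$ almost surely. The inverse is then the unique strong solution of
\begin{equation}\label{sde}
dV_t=-\dot u_t\circ V\,dt+dW_t,\qquad V_0=0 .
\end{equation}
Tsirelson's example \cite{Tsi} shows that a bounded drift is not enough for this.

\"Ust\"unel and Zakai \cite[Theorem 5]{UZ} proved invertibility when $u\in\DD_{p,1}(H)$, $p>1$, and
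\begin{equation}\label{uz}
\exp\Big(\frac12\|\nabla u\|_{HS}^2-\delta u\Big)\in L^q(\mu),\qquad p^{-1}+q^{-1}=1 .
\end{equation}
They use (\ref{uz}) to bound the moments of $(I_H+\nabla u)^{-1}$ for regularized drifts, through Carleman's inequality. Later \"Ust\"unel \cite{U1} showed that a shift of finite energy is invertible exactly when its energy equals the relative entropy of $U\mu$; see \cite{U2,Las} for further developments and for localization. That criterion requires the knowledge of $U\mu$. Another sufficient condition, again an integrability hypothesis involving the resolvents of regularized derivatives, is given in \cite[Theorem 8]{U3}.

Our purpose is to replace such hypotheses by the solvability of the linearized equation
\begin{equation}\label{lin}
\xi+\nabla u\,\xi=k .
\end{equation}
We assume only that $u$ has a weak derivative with values in the bounded operators on $H$, and that its operator norm is in $L^1(\mu)$. Theorem \ref{main} then says that the following are equivalent:
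\begin{itemize}
\item for every adapted $k:W\to H$, (\ref{lin}) has an adapted solution $\xi:W\to H$;
\item for every such $k$ it has exactly one adapted solution;
\item $U$ is almost surely invertible, and its inverse is differentiable along adapted directions.
\end{itemize}
Here $k$ and $\xi$ are just almost surely finite. The first condition holds if the spectral radius of $\nabla u$ is less than one, hence if $\nabla u$ is compact, hence for every adapted $u\in\DD_{p,1}(H)$, $p\ge1$. It also holds for some shifts which belong to no space $\DD_{2,s}(H)$, $s>0$, and for which $I_H+\nabla u(w)$ is singular at almost every $w$.

The equivalence concerns inverses that are differentiable; an inverse may exist without being so (Remark \ref{rem}). The theorem does not cover measurable Markovian drifts, treated in \cite{Ver,KR} by methods which use the Markov property.

The paper is arranged as follows. Section \ref{prel} sets up a differential calculus along adapted directions. Its two ingredients are familiar: Lusin's theorem is combined with uniform integrability as in \cite{UZ}, and Girsanov's theorem is used on a segment of adapted processes as in \cite{KR}. Section \ref{suff} contains the main theorem. We solve $U(w+a)=U(w)+k$ by minimizing the residual with Ekeland's principle, following the approach to inverse functions in \cite{Ek2}. The usual direction of descent, the normalized residual, is not adapted. We overcome this by measuring the residual in an equivalent norm, of the type introduced by Herz \cite{Herz} for martingale Hardy spaces (see also \cite{BCPY}). The estimates for (\ref{lin}) which this requires are extracted from its mere solvability, by Maurey's factorization argument \cite{Mau} and a law of large numbers. Section \ref{ext} localizes the theorem and gives the examples, which are modelled on Tsirelson's.

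\section{Preliminaries}\label{prel}

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for the norm of $L^p(\mu,H)$, and $\pi_t$ for the projection $h\mapsto h(\cdot\wedge t)$ of $H$. For $t\ge1$ we set $\pi_t=I_H$ and $\calF_t=\calF_1$. An operator $A$ on $H$ is \emph{causal} if $\pi_tA=\pi_tA\pi_t$ for all $t$. A map of $W$ into itself is \emph{nonanticipative} if, for all $t$, its value on $[0,t]$ depends only on the argument on $[0,t]$.

Let $L^p_a$ be the space of $\xi\in L^p(\mu,H)$ such that $\pi_t\xi$ is $\calF_t$-measurable for all $t$. With convergence in probability, $L^0_a$ is a complete metrizable vector space, so the open mapping theorem applies to it. Recall that every stopping time $S>0$ of $(\calF_t)$ is announced by stopping times $\tau_n<S$ increasing to $S$.

For $a\in L^0_a$ put
$$
[a]_t=|\pi_ta|+\sup_{s\le t}\Big|\int_0^s\dot a_r\cdot dW_r\Big|,\qquad [a]=[a]_1,\qquad \|a\|_*=\mathop{\rm ess\,sup}\,[a].
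$$
Then $E[a]^2\le9\|a\|_2^2$, and $[a_n]\to0$ in probability if $a_n\to0$ in $L^0_a$. The space $\calX=\{a\in L_a^0:\|a\|_*<\infty\}$ is a Banach space. For a function $f$ on $W$ we write
$$
f^a(w)=f(w+a(w)).
$$

We call $b$ \emph{elementary} if $\dot b$ is a finite sum $\sum F_i1_{(t_i,t_{i+1}]}$, each $F_i$ being a bounded Borel function of the path up to $t_i$. The elementary processes taking finitely many values are dense in $L^0_a$. For elementary $b$ the equation $y=w+b(w)$ can be solved interval by interval, so $I_W+b$ is a Borel bijection with a nonanticipative inverse. The same is true if $b$ is stopped when $[b]_t$ reaches one, since $[b]_t$ is an explicit functional of the path up to $t$.

\begin{lemma}\label{lusin}
Let $f$ be a Borel function on $W$ with values in $\R$ or $H$.
\begin{enumerate}
\item For $a\in L^0_a$ we have $E[|f^a|1_{\{[a]\le M\}}]\le e^{M+M^2/2}E|f|$. If $\|a\|_*\le1$, then $e^{-1}E|f|\le E|f^a|\le e\,E|f|$.
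\item If $a_n\to a$ in $L^0_a$, then $f^{a_n}\to f^a$ in probability.
\end{enumerate}
\end{lemma}
\proof
By Girsanov's theorem and Fatou's lemma, $E[|f^a|\rho(-\delta a)]\le E|f|$, with equality for bounded $a$. Moreover $|\log\rho(-\delta a)|$ is at most $[a]+[a]^2/2$, and at most $[a]$ when $[a]\le1$. This gives the first part. The second is clear for continuous $f$. A Borel $f$ is a limit in probability of continuous functions, and the first part makes the approximation uniform along $(a_n)$, because $([a_n])$ is bounded in probability.
\qed

\begin{definition}\label{class}
The class $\calD$ consists of the $u\in L^0_a$ for which there is a weakly measurable map $\nabla u$, from $W$ to the bounded operators on $H$, such that $E\|\nabla u\|<\infty$ and, for all $h,k\in H$,
\begin{equation}\label{ray}
(u(w+h)-u(w),k)=\int_0^1(\nabla u(w+sh)h,k)\,ds\qquad\mbox{a.s.}
\end{equation}
We put $G=I_H+\nabla u$.
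\end{definition}

Approximation by cylindrical maps shows that the adapted elements of $\DD_{p,1}(H)$, $p\ge1$, belong to $\calD$. Here $\DD_{1,1}(H)$ is the closure of the smooth cylindrical maps for the norm $E[|u|+\|\nabla u\|_{HS}]$.

\begin{definition}
A map $F=I_W+f$, $f\in L^0_a$, is \emph{differentiable along adapted directions} if for each $k\in L^0_a$ there is $DF\,k\in L^0_a$ such that
$$
s_n^{-1}\big(F(w+s_nk_n)-F(w)\big)\to DF\,k\qquad\mbox{in }L^0_a
$$
whenever $s_n\downarrow0$ and $k_n\to k$ in $L^0_a$.
\end{definition}

\begin{lemma}\label{calc}
Let $u\in\calD$.
\begin{enumerate}
\item If $a_n\to a$ in $L^0_a$ and $\xi_n\to\xi$ in $L^0(\mu,H)$, then $G^{a_n}\xi_n\to G^a\xi$ and $(G^{a_n})^*\xi_n\to(G^a)^*\xi$ in probability.
\item $U$ is differentiable along adapted directions, with $DU\,\xi=G\xi$. The operator $G$ is almost surely causal, and $\pi_tG$ is $\calF_t$-measurable.
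\item The map $a\mapsto U^a-U$ is Lipschitz from the closed unit ball of $\calX$ to $L^1_a$. If $\|a\|_*<1$ and $\xi\in\calX$, then $s^{-1}(U^{a+s\xi}-U^a)\to G^a\xi$ in $L^1_a$ as $s\to0$.
\end{enumerate}
\end{lemma}
\proof
For the first part apply Lemma \ref{lusin} to $\|G\|$, $Gh$ and $G^*h$, $h\in H$, and approximate $\xi$ by maps with finitely many values.

Next, put $\Gamma(a,b,\xi)=\int_0^1G^{a+s(b-a)}\xi\,ds$. This is well defined by Lemma \ref{lusin}, and it is continuous in probability on $(L^0_a)^3$. Indeed, take a convergent sequence of arguments, and restrict the $n$-th integrand and the limit to the event where the brackets $[\,\cdot\,]$ of all their arguments are at most $M$. The differences tend to zero in measure on $W\times[0,1]$ by the first part, and they are uniformly integrable by Lemma \ref{lusin}. The discarded events have uniformly small probability for large $M$.

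If $a,b$ take finitely many values, (\ref{ray}) and the Cameron--Martin theorem give
$$
U^b-U^a=\Gamma(a,b,b-a).
$$
By continuity this holds for all $a,b\in L^0_a$. The differentiability in the second part follows at once. The two properties of $G$ follow because $Gh$ is the limit of $s^{-1}(U^{sh}-U)$ and $u$ is adapted. In the unit ball of $\calX$ the variables $\|G^a\|$ are uniformly integrable, with $E\|G^a\|\le eE\|G\|$, which gives the third part.
\qed

The next lemma is Theorem 3 of \cite{UZ} when $u\in L^2_a$.

\begin{lemma}\label{left}
Let $u\in L^0_a$ satisfy (\ref{gir}), and let $V\circ U=I_W$ almost surely for a Borel map $V$. Then $U$ is almost surely invertible, $V\mu=\rho(-\delta u)\mu$, $V-I_W\in L^0_a$, and $V$ is the unique strong solution of (\ref{sde}).
\end{lemma}
\proof
Under $\nu=\rho(-\delta u)\mu$, the process $U$ is an $(\calF_t)$-Brownian motion. Hence $V\mu=V(U\nu)=\nu$, and $U\circ V=I_W$ holds almost surely for $U\nu=\mu$. A bounded $\calF_t$-measurable $f$ satisfies $f=E_\nu[f|U]=E_\nu[f|U_s,s\le t]$, since the later increments of $U$ are independent of $\calF_t$. So $V$ is adapted, and $V-I_W=-u\circ V$. Finally, any solution $X$ of (\ref{sde}) with a drift of almost surely finite energy, driven by a Brownian motion $B$, has an absolutely continuous law. Thus $X=V(U(X))=V(B)$.
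\qed

\subsection{A norm of Herz type}

For $k\in L^1_a$ define
$$
N(k)=\inf_\ell F(k,\ell),\qquad F(k,\ell)=E\Big[\int_0^1\frac{|\dot k_t|^2}{\ell_t}\,dt+\ell_1\Big],
$$
where $\ell$ runs over the nonnegative, continuous, nondecreasing adapted processes, and $0/0=0$. The function $(x,\ell)\mapsto|x|^2/\ell$ is convex and homogeneous of degree one, so $N$ is a seminorm. The bound $\ell_t\le\ell_1$ and the choice $\ell_t=|\pi_tk|$ give
\begin{equation}\label{equiv}
2\|k\|_1\le N(k)\le3\|k\|_1 .
\end{equation}
The advantage of $N$ is that it can be decreased in an adapted direction, at a rate which does not depend on the size of $k$.

\begin{lemma}\label{descent}
Let $k\in L^1_a$ and $p=\mu\{k\ne0\}$. There is $\ka\in L^2_a$, with $\dot\ka=0$ wherever $\dot k=0$, such that for all small $s>0$
$$
N(k-s\ka)\le N(k)-s\Big(\frac12\|\ka\|_2^2+\frac p4\Big).
$$
\end{lemma}
\proof
We may assume $p>0$. Choose $\eta>0$ with $\mu\{|k|>\eta\}\ge3p/4$, and $\ell$ with $F(k,\ell)\le N(k)+\eta p/8$. Put
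$$
\dot\ka=\frac{\dot k}{\ell\vee\eta},\qquad \ell'=(\ell\vee\eta)-\eta .
$$
Then $\dot k-\eta\dot\ka=\ell'\dot\ka$, so $|\dot k-\eta\dot\ka|^2/\ell'=\ell'|\dot\ka|^2\le|\dot k|^2/\ell-\eta|\dot\ka|^2$. Therefore
$$
F(k-\eta\ka,\ell')\le F(k,\ell)-E\big[\eta|\ka|^2+\ell_1\wedge\eta\big].
$$
In particular $\ka\in L^2_a$. On $\{|k|>\eta\}$, either $\ell_1\ge\eta$, or $\ka=k/\eta$ has norm larger than one. So $\frac\eta2|\ka|^2+\ell_1\wedge\eta\ge\frac\eta2$ on this event. This proves the claim for $s=\eta$, and convexity gives it for $0<s\le\eta$.
\qed

\section{Invertibility from the linearized equation}\label{suff}

In this section $u\in\calD$ and $0<\eps<10^{-4}$. We first work up to a stopping time before which (\ref{lin}) can be solved approximately, with a bound.

\begin{definition}
A finite stopping time $S>0$ is \emph{$\eps$-good} if there is a constant $L\ge1$ such that $\|\pi_SG\|\le L$ almost surely, and for each $\ka\in L^2_a$ there is $\xi\in L^2_a$ with
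$$
\|\xi\|_2\le L\|\ka\|_2,\qquad\|\pi_S(G\xi-\ka)\|_1\le\eps\|\ka\|_2 .
$$
\end{definition}

\begin{lemma}\label{transfer}
Let $S$ be $\eps$-good and $\|a\|_*<1$. For each $\ka\in L^2_a$ there is $\xi\in L^2_a$ with
$$
\|\xi\|_2\le3L\|\ka\|_2,\qquad\|\pi_{S^a}(G^a\xi-\ka)\|_1\le5\eps\|\ka\|_2 .
$$
\end{lemma}
\proof
Suppose first that $\|a\|_*\le1$ and that $I_W+a$ is a Borel bijection with a nonanticipative inverse. Then $\ka=k^a$ with $k\in L^2_a$ and $\|k\|_2\le e^{1/2}\|\ka\|_2$. Take the approximate solution for $k$ and compose it with $I_W+a$. Lemma \ref{lusin} gives the two bounds.

In general, approximate $a$ by elementary processes and stop them when their brackets reach one. Since $\|a\|_*<1$, the resulting $a_n$ still converge to $a$, and the first case applies to them. A subsequence of the corresponding $\xi_n$ converges weakly in $L^2_a$ to some $\xi$. For $\eta\in L^2(\mu,H)$, the vectors $(\pi_{S^{a_n}}G^{a_n})^*\eta$ converge in probability to $(\pi_{S^a}G^a)^*\eta$, by Lemmas \ref{lusin} and \ref{calc}. They are dominated by $L|\eta|$, so they converge in $L^2$. Hence $\pi_{S^{a_n}}(G^{a_n}\xi_n-\ka)$ converges weakly to $\pi_{S^a}(G^a\xi-\ka)$, and both bounds pass to the limit.
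\qed

We shall use Ekeland's principle \cite{Ek1} in this form. If $\Phi\ge0$ is continuous on a complete metric space, then for each point $a_0$ and each $\beta>0$ there is $a$ with $\beta\,d(a,a_0)\le\Phi(a_0)$ and $\Phi(b)\ge\Phi(a)-\beta\,d(a,b)$ for all $b$.

\begin{proposition}\label{open}
Let $S$ be $\eps$-good and let $\tau<S$ be a stopping time. There are $r,C>0$ with the following property. Whenever $a_0\in\calX$ and $k\in L^1_a$ satisfy $\|a_0\|_*+\|k\|_1\le r$, there is $a\in\calX$ with $\|a\|_*<1$ and
$$
\|a-a_0\|_*\le C\|k\|_1,\qquad \mu\big\{\pi_\tau(U^a-U^{a_0}-k)\ne0\big\}\le\eps .
$$
\end{proposition}
\proof
For $0<r_1<1$ let
$$
\omega=\sup_{\|a\|_*\le r_1}E\big[(1+\|G^a\|)1_{\{S^a<\tau\}}\big].
$$
As $a\to0$ we have $S^a\to S>\tau$ in probability, and the $\|G^a\|$ are uniformly integrable. So $\omega\to0$ as $r_1\to0$. Put $K=486L^3$ and fix $r_1$ with $(12K+56)\omega\le\eps/3$. Put $\beta=\eps/(12K)$, $C=3/\beta$ and $r=r_1/C$.

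On the closed unit ball of $\calX$ define
$$
R(a)=\pi_\tau(U^a-U^{a_0}-k),\qquad\Phi(a)=N(R(a)).
$$
By Lemma \ref{calc} and (\ref{equiv}), $\Phi$ is continuous and $\Phi(a_0)\le3\|k\|_1$. Let $a$ be given by Ekeland's principle. Then $\|a-a_0\|_*\le C\|k\|_1$, so $\|a\|_*\le r_1$. It remains to bound $p=\mu\{R(a)\ne0\}$.

Let $\ka=\pi_\tau\ka$ be the direction given by Lemma \ref{descent} for $R(a)$, and put $x=\|\ka\|_2$. Take $\xi$ from Lemma \ref{transfer}, and let $\xi'$ be $\xi$ stopped when $[\xi]_t$ reaches $K$. Then $\|\xi'\|_*\le K$ and $|\xi-\xi'|\le|\xi|\,[\xi]/K$. The error $\zeta=\pi_\tau G^a\xi'-\ka$ satisfies
$$
|\zeta|\le\begin{cases}|\pi_{S^a}(G^a\xi-\ka)|+L|\xi|\,[\xi]/K&\mbox{on }\{S^a\ge\tau\},\\ K\|G^a\|+|\ka|&\mbox{on }\{S^a<\tau\}.\end{cases}
$$
Consequently
\begin{align*}
N(\zeta)&\le3\Big(5\eps x+\frac{27L^3}{K}x^2+K\omega+x\sqrt\omega\Big)\\
&\le\frac{x^2}2+338\eps^2+(3K+14)\omega .
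\end{align*}
By Lemma \ref{calc}, $R(a-s\xi')=R(a)-s\ka-s\zeta+o(s)$ in $L^1_a$. Hence, as $s\downarrow0$,
$$
-\beta Ks\le\Phi(a-s\xi')-\Phi(a)\le-s\Big(\frac{x^2}2+\frac p4\Big)+sN(\zeta)+o(s).
$$
This gives $p\le4\beta K+1352\eps^2+(12K+56)\omega\le\eps$.
\qed

Since elementary shifts are dense and invertible, this surjectivity property forces injectivity, both of $U$ and of $G$.

\begin{proposition}\label{inj}
Let $S$ be $\eps$-good and let $\tau<S$ be a stopping time.
\begin{enumerate}
\item There is a nonanticipative Borel map $\Psi:W\to W$ such that, outside a set of measure at most $9\eps$, the paths $\Psi(U(w))$ and $w$ agree on $[0,\tau(w)]$.
\item If $\xi\in L^0_a$ and $T\le\tau$ is a stopping time with $\pi_TG\xi=0$, then $\mu\{\pi_T\xi\ne0\}\le38\eps$.
\end{enumerate}
\end{proposition}
\proof
Choose a stopping time $\tau'<S$ with $\mu\{\tau'\le\tau\}<\eps$, and let $r,C$ be the constants of Proposition \ref{open} for $\tau'$. By Lemma \ref{lusin} we may decrease $r$ so that $\mu\{\tau^a>\tau'\}\le\eps$ whenever $\|a\|_*\le Cr$.

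Take an elementary $b$ with $\mu\{|b-u|\ge r\}\le\eps$, and let $k$ be $b-u$ stopped when its norm reaches $r$. Proposition \ref{open} with $a_0=0$ gives $a$ such that $U(w+a)=w+b$ on $[0,\tau']$, outside a set of measure $2\eps$. Choose a nonanticipative Borel version of $a$ and put
$$
\Psi=(I_W+a)\circ(I_W+b)^{-1}.
$$
Outside a set of measure $3\eps$ we have $\Psi(U(w+a))=w+a$ on $[0,\tau^a]$. In other words, the exceptional set $D$ of the first part satisfies $\mu\{w+a\in D\}\le3\eps$. Lemma \ref{lusin} gives $\mu(D)\le9\eps$.

For the second part we may assume $\xi\in\calX$, by stopping $\xi$ and decreasing $T$ accordingly. By Lemma \ref{calc}, $k_s=-\pi_T(U^{s\xi}-U)$ satisfies $\|k_s\|_1=o(s)$. Apply Proposition \ref{open} to $\tau$, with $a_0=s\xi$ and $k=k_s$. We obtain $a_s$ with $\|a_s-s\xi\|_*=o(s)$ and $U(w+a_s)=U(w)$ on $[0,T]$, outside a set of measure $\eps$.

Now take $\Psi$ and $D$ from the first part, applied to $\tau'$. We have $\mu(D)\le9\eps$ and $\mu\{w+a_s\in D\}\le27\eps$. Moreover $\tau'(w)$ and $\tau'(w+a_s)$ both exceed $\tau(w)$ outside a set of measure $\eps+o(1)$. Since $\Psi$ is nonanticipative, $w+a_s=w$ on $[0,T]$ outside a set of measure $38\eps+o(1)$. Divide by $s$ and let $s\to0$.
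\qed

It remains to produce good stopping times. Given a stopping time $\sigma\le1$, we say that \emph{uniqueness holds up to $\sigma$} if $\xi\in L^0_a$ and $\pi_\sigma G\xi=0$ imply $\pi_\sigma\xi=0$. We shall use the following known fact \cite[Lemma 2.3]{BS}: if a convex set $\mathcal C$ of nonnegative random variables is bounded in probability, then there is a random variable $\la>0$ with $E[\la Y]\le1$ for all $Y\in\mathcal C$.

\begin{lemma}\label{good}
Assume that $G$ maps $L^0_a$ onto itself and that uniqueness holds up to $\sigma$. Then there is an $\eps$-good stopping time $S$ with $\mu\{S>\sigma\}\ge1-2\eps$.
\end{lemma}
\proof
\emph{Step 1: before $\sigma$.} The map $\pi_\sigma G$ is a continuous bijection of the closed subspace $\pi_\sigma L^0_a$. By the open mapping theorem there is a continuous linear map $M:L^0_a\to\pi_\sigma L^0_a$ with $\pi_\sigma GMk=\pi_\sigma k$. Let $\mathcal C$ be the convex set of finite sums $\sum|Mk_i|^2$ with $\sum\|k_i\|_2^2\le1$. For independent random signs $\epsilon_i$ with law $P$, the Paley--Zygmund inequality gives
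$$
\mu\Big\{\sum|Mk_i|^2>2t^2\Big\}\le12\,(P\otimes\mu)\Big\{\Big|M\sum\epsilon_ik_i\Big|>t\Big\}.
$$
Since $E_P\|\sum\epsilon_ik_i\|_2^2\le1$ and $M$ is continuous, the right side tends to zero as $t\to\infty$, uniformly. So $\mathcal C$ is bounded in probability. Hence there are $L_0\ge1$ and an event $A$ with $\mu(A)>1-\eps$ such that
$$
\|G\|\le L_0\ \mbox{ on }A,\qquad E[1_A|Mk|^2]\le L_0^2\|k\|_2^2\quad(k\in L^2_a).
$$

Let $Q_t=\mu(A|\calF_t)$ and $S_0=2\wedge\inf\{t:Q_t\le1/2\}$. Then $S_0>0$, and $\mu\{S_0<2\}\le2\eps$ by Doob's inequality. The event $\{\|\pi_tG\|>L_0\}$ is in $\calF_t$ and disjoint from $A$, so $Q_t=0$ on it. Letting $t$ increase to $S_0$ through the rationals, we get $\|\pi_{S_0}G\|\le L_0$. For adapted $\xi$ we have $\|\pi_{S_0}\xi\|_2^2\le2E\int_0^1Q_t|\dot\xi_t|^2dt=2E[1_A|\xi|^2]$. Therefore
\begin{equation}\label{before}
\|\pi_{S_0}Mk\|_2\le2L_0\|k\|_2 .
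\end{equation}

\emph{Step 2: just after $\sigma$.} For $s>0$ put $P_s=\pi_{(\sigma+s)\wedge S_0}-\pi_{\sigma\wedge S_0}$. These projections decrease strongly to zero as $s\to0$, and $\|P_sG\|\le L_0$. We claim that for every $\gamma\in(0,1)$ there are $s\in(0,1]$ and $K$ such that each $\ka\in L^2_a$ admits $\xi\in L^2_a$ with
\begin{equation}\label{after}
\|\xi\|_2\le K\|\ka\|_2,\qquad\|P_s(GP_s\xi-\ka)\|_1\le\gamma\|\ka\|_2 .
\end{equation}

Suppose that this fails for some $\gamma$, and fix an integer $n\ge2/\gamma$. For each $s$, take $K=n$ and apply the Hahn--Banach theorem in the space of $\calF_{\sigma+s}$-measurable elements of $L^1(\mu,H)$. We obtain $\ka\in L^2_a$ with $\|\ka\|_2=1$, and an $\calF_{\sigma+s}$-measurable $\eta=P_s\eta$ with $|\eta|\le1$, such that
\begin{equation}\label{dual}
E(\ka,\eta)\ge\gamma,\qquad|E(GP_s\xi,\eta)|\le\frac1n\|\xi\|_2\quad(\xi\in L^2_a).
\end{equation}
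Choose successively $1=s_1>\dots>s_{n+1}>0$ and such pairs $(\ka_i,\eta_i)$ for $s_i$, taking $s_{i+1}$ so small that
\begin{equation}\label{sep}
\|P_{s_{i+1}}\eta_i\|_2\le\frac1n,\qquad\|P_{s_{i+1}}G^*\eta_i\|_2\le\frac1n .
\end{equation}
With $\Delta_i=P_{s_i}-P_{s_{i+1}}$, put
$$
k=\frac1{\sqrt n}\sum_{i=1}^n\Delta_i\ka_i,\qquad\eta=\frac1{\sqrt n}\sum_{i=1}^n\Delta_i\eta_i .
$$
Then $\|k\|_2\le1$, $|\eta|\le1$ and $E(k,\eta)\ge\gamma/2$. It follows that $\mu\{(k,\eta)\ge\gamma/4\}\ge\gamma^2/16$.

By the open mapping theorem there is a constant $B$, independent of $n$, such that $G\xi=k$ has a solution $\xi\in L^0_a$ with $\mu\{|\xi|\ge B\}\le\gamma^2/32$. Uniqueness up to $\sigma$ gives $\pi_\sigma\xi=0$. Let $\xi'$ be $\xi$ stopped when its norm reaches $B$. Since $G\xi'=k$ on $\{|\xi|<B\}$,
\begin{equation}\label{lower}
E|(G\xi',\eta)|\ge\gamma^3/128 .
\end{equation}

On the other hand, put $Y_i=(G\Delta_i\xi',\eta_i)$. By causality,
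$$
(G\xi',\Delta_i\eta_i)=Y_i+(\xi',P_{s_{i+1}}G^*\eta_i)-(G\xi',P_{s_{i+1}}\eta_i).
$$
By (\ref{sep}), the last two terms together have $L^1$-norm at most $(1+L_0)B/n$. The variable $Y_i$ is measurable for $\calG_i=\calF_{\sigma+s_i}$, and $\sum Y_i^2\le L_0^2B^2$. If $f$ is $\calG_{i+1}$-measurable and $|f|\le1$, then $f\Delta_i\xi'$ is adapted. So (\ref{dual}) gives $E|E[Y_i|\calG_{i+1}]|\le B/n$. The variables $Y_i-E[Y_i|\calG_{i+1}]$ are orthogonal, whence $E|\sum Y_i|\le(1+L_0)B$. Altogether
$$
E|(G\xi',\eta)|\le2(1+L_0)B/\sqrt n,
$$
which contradicts (\ref{lower}) for large $n$. The claim is proved.

\emph{Step 3.} Take $s,K$ for $\gamma=\eps/(1+2L_0^2)$ and put $S=(\sigma+s)\wedge S_0$. Then $S>\sigma$ on $\{S_0=2\}$. Given $\ka\in L^2_a$, let $\xi_1=\pi_{S_0}M\ka$ and $\ka'=P_s(\ka-G\xi_1)$. By (\ref{before}), $\|\ka'\|_2\le(1+2L_0^2)\|\ka\|_2$. Let $\xi_2$ be given by (\ref{after}) for $\ka'$. Then
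$$
\pi_S\big(G(\xi_1+P_s\xi_2)-\ka\big)=P_s(GP_s\xi_2-\ka'),
$$
so $S$ is $\eps$-good.
\qed

We can now prove the main result.

\begin{theorem}\label{main}
Let $u\in\calD$ satisfy $E[\rho(-\delta u)]=1$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $k\in L^0_a$, the equation $\xi+\nabla u\,\xi=k$ has a solution $\xi\in L^0_a$.
\item[(ii)] For every $k\in L^0_a$, it has exactly one solution in $L^0_a$.
\item[(iii)] $U=I_W+u$ is almost surely invertible, and its inverse $V$ is differentiable along adapted directions.
\end{enumerate}
In this case $V$ is the unique strong solution of (\ref{sde}), and $DV\,k=\xi\circ V$, where $\xi+\nabla u\,\xi=k\circ U$.
\end{theorem}
\proof
\emph{(i) implies (ii).} For $\xi\in L^0_a$ define the stopping time $\theta(\xi)=1\wedge\inf\{t:\pi_t\xi\ne0\}$. Let $\calZ$ be the set of $\xi$ such that $\theta(G\xi)>\theta(\xi)$ almost surely on $\{\xi\ne0\}$; it contains $0$. If $\xi_1,\xi_2\in\calZ$ and $A=\{\theta(\xi_1)\le\theta(\xi_2)\}$, then $\xi=1_A\xi_1+1_{A^c}\xi_2$ is adapted, belongs to $\calZ$, and has $\theta(\xi)=\theta(\xi_1)\wedge\theta(\xi_2)$. Hence
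$$
\sigma=\mathop{\rm ess\,inf}_{\xi\in\calZ}\theta(\xi)
$$
is a stopping time, and $\theta(\xi_n)\downarrow\sigma$ for some sequence in $\calZ$.

Uniqueness holds up to $\sigma$. Indeed, if $\pi_\sigma G\xi=0$ and $A=\{\theta(\xi)<\sigma\}$, then $1_A\xi\in\calZ$, which forces $\mu(A)=0$.

Take $S$ from Lemma \ref{good} and a stopping time $\tau<S$. The second part of Proposition \ref{inj}, with $T=\tau\wedge\theta(G\xi_n)$, gives $\mu\{\theta(\xi_n)<\tau\wedge1\}\le38\eps$. Letting $n\to\infty$ and then $\tau\uparrow S$, we get $\mu\{\sigma<S\wedge1\}\le38\eps$. So $\mu\{\sigma<1\}\le40\eps$. As $\eps$ is arbitrary, $\sigma=1$, and $G$ is injective on $L^0_a$.

\emph{(ii) implies (iii).} Lemma \ref{good} with $\sigma=1$ gives an $\eps$-good $S$ and a stopping time $\tau<S$ with $\mu\{\tau<1\}\le3\eps$. By Proposition \ref{inj}, $\mu\{\Psi\circ U\ne I_W\}\le12\eps$ for some Borel map $\Psi$. Thus $I_W$ is a limit in probability of Borel functions of $U$, and so it is almost surely equal to one of the form $V\circ U$. Lemma \ref{left} now gives the invertibility and the statement about (\ref{sde}).

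Composition with $U$ is a homeomorphism of $L^0_a$, whose inverse is composition with $V$. So it remains to show that, if $s_n\downarrow0$, $k_n\to k$ in $L^0_a$ and $G\xi=k$, then
\begin{equation}\label{quot}
\xi_n:=s_n^{-1}\big(V(U(w)+s_nk_n)-w\big)\longrightarrow\xi\qquad\mbox{in }L^0_a .
\end{equation}
Let $C$ be the constant of Proposition \ref{open} for the above $\tau$. Stop $\xi$ to obtain $\xi'\in\calX$ with $\mu\{\xi'\ne\xi\}\le\eps$. The processes
$$
k_n'=k_n-s_n^{-1}(U^{s_n\xi'}-U)
$$
converge in probability to $k-G\xi'$, which vanishes on $\{\xi'=\xi\}$. Fix $\gamma>0$ and let $k_n''$ be $k_n'$ stopped when its norm reaches $\gamma$. For large $n$, apply Proposition \ref{open} with $a_0=s_n\xi'$ and right side $s_nk_n''$. We obtain $a_n$ with $\|a_n-s_n\xi'\|_*\le C\gamma s_n$, and $U^{a_n}=U+s_nk_n$ outside a set of measure $5\eps+o(1)$. Since $V(U^{a_n})=w+a_n$ almost surely,
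$$
\limsup_n\mu\{|\xi_n-\xi|>C\gamma\}\le6\eps .
$$
The constant $C$ does not depend on $\gamma$, and $\eps$ is arbitrary. This proves (\ref{quot}).

\emph{(iii) implies (i).} Let $k\in L^0_a$ and $s_n\downarrow0$. By (iii) and Lemma \ref{left}, the quotients $\xi_n$ in (\ref{quot}), with $k_n=k$, converge in $L^0_a$ to some $\xi$. They satisfy $U(w+s_n\xi_n)=U(w)+s_nk$. Lemma \ref{calc} gives $G\xi=k$.
\qed

\begin{corollary}\label{point}
Let $u\in\calD$ satisfy (\ref{gir}). Then $U$ is almost surely invertible in each of the following cases.
\begin{enumerate}
\item Almost surely, $I_H+\nabla u$ has a bounded causal inverse.
\item Almost surely, the spectral radius of $\nabla u$ is less than one.
\item Almost surely, $\nabla u$ is compact.
\item $u\in\DD_{p,1}(H)$ for some $p\ge1$.
\end{enumerate}
\end{corollary}
\proof
In the first case $\pi_tG^{-1}\pi_t$ is the inverse of $\pi_tG\pi_t$ on $\pi_tH$, so it is $\calF_t$-measurable. Hence $G^{-1}k$ is adapted whenever $k$ is, and (i) holds. The second case reduces to the first by the Neumann series. A compact operator which leaves invariant a continuous nest of subspaces, here $(\ker\pi_t)$, is quasi-nilpotent \cite{Rin}; so the third case is contained in the second. In the fourth case $\nabla u$ is Hilbert--Schmidt.
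\qed

The last case contains Theorems 5 and 7 of \cite{UZ}, and also Corollary 3 there without its continuity hypothesis. The next criterion is not a pointwise one.

\begin{corollary}\label{mean}
Let $u\in\calD$ satisfy (\ref{gir}). If $\|\nabla u\,\xi\|_2\le c\|\xi\|_2$ for some $c<1$ and all $\xi\in L^2_a$, then $U$ is almost surely invertible.
\end{corollary}
\proof
Given $k\in L^0_a$, let $T_0=0$ and $T_n=1\wedge\inf\{t:|\pi_tk|\ge n\}$. The Neumann series in $L^2_a$ solves $G\xi_n=(\pi_{T_{n+1}}-\pi_{T_n})k$, and $\pi_{T_n}\xi_n=0$ by causality. Almost surely $T_n=1$ for large $n$. So $\xi=\sum\xi_n$ is a finite sum, and $G\xi=k$.
\qed

\section{Extensions and examples}\label{ext}

The integrability of the derivative is needed only locally. Let $\calD_{\rm loc}$ be the set of $u\in L^0_a$ such that, for every $\eps>0$, there is $u'\in\calD$ with $\mu\{u\ne u'\}<\eps$.

\begin{theorem}
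For $u\in\calD_{\rm loc}$, the rule $\nabla u=\nabla u'$ on $\{u=u'\}$ defines $\nabla u$ almost surely, and Theorem \ref{main} remains true.
\end{theorem}
\proof
Apply Lemma \ref{lusin} to the indicator of $\{u=u'\}$. On this event, the difference quotients of $u$ and $u'$ along adapted directions agree outside sets whose measure tends to zero. So $\nabla u$ is well defined, and the second part of Lemma \ref{calc} holds for $u$.

Lemma \ref{good} uses no other property of $u$. In its proof we may take $A\subset\{u=u'\}$. With $G'=I_H+\nabla u'$, the event $\{\pi_tG\ne\pi_tG'\}$ is then in $\calF_t$ and disjoint from $A$. Hence $\pi_SG=\pi_SG'$, and $S$ is $\eps$-good for $u'$. Apply Propositions \ref{open} and \ref{inj} to $u'$. Since $\mu\{u^a\ne(u')^a\}\le3\eps$ for $\|a\|_*\le1$, their conclusions hold for $u$, with larger absolute multiples of $\eps$. This is all that the proof of Theorem \ref{main} requires.
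\qed

We finish with three examples, for $d=1$. Let $(t_j)_{j\in\Z}$ be a strictly decreasing sequence in $(0,1)$ with $t_j\to0$ as $j\to+\infty$. Let $e_j\in H$ be a unit vector whose density is constant on $(t_{j+1},t_j]$ and zero elsewhere, and put $x_j=\delta e_j$. Thus larger indices correspond to earlier times. In each example $u$ is bounded, so (\ref{gir}) holds. We shall use that a Gaussian variable of variance at least one, reduced modulo $2$, has a density bounded by $\frac12+(2\pi)^{-1/2}<1$.

\begin{example}\label{tent}\rm
\emph{Pointwise invertibility of $I_H+\nabla u$ is not sufficient, and the bound on the spectral radius is optimal.}
Let $\la_j\in[1,2]$, $j\in\Z$. Put $\alpha_j=(\la_1\cdots\la_j)^{-1/2}$ for $j\ge0$ and $\alpha_j=2^j$ for $j<0$, and assume $\sum\alpha_j^{1/2}<\infty$. With $\phi(x)={\rm dist}(x,2\Z)$, define
$$
u=\sum_{j\in\Z}g_j(x_{j+1})e_j,\qquad g_j(x)=\la_j\alpha_j\phi(x/\alpha_j).
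$$
Then $u\in\calD$, $\nabla u\,e_{j+1}=\pm\la_je_j$, and $\nabla u$ vanishes on the orthogonal complement of the $e_j$.

If $\la_j=\la>1$ for all $j$, then $\nabla u/\la$ is unitary on the closed span of the $e_j$. So $\|\nabla u\|=\la$ and $\|(I_H+\nabla u)^{-1}\|\le1/(\la-1)$. If $\la_j=1+(1+|j|)^{-1/2}$, the spectral radius of $\nabla u$ is exactly one. We show that $U$ is never almost surely invertible.

We work under $\nu=\rho(-\delta u)\mu$, for which $U$ is an $(\calF_t)$-Brownian motion. The variables $y_j=x_j+g_j(x_{j+1})$ are then standard Gaussian, and $y_j$ is independent of $\calF_{t_{j+1}}$. Fix $n\ge0$, let $x'_{n+1}$ be an independent copy of $x_{n+1}$, and put $x_j'=y_j-g_j(x'_{j+1})$ for $0\le j\le n$. Given the increments of $U$ after $t_{n+1}$, the variables $x_0$ and $x_0'$ are independent with the same law. If $U$ were invertible, martingale convergence would give $E_\nu|x_0-x_0'|^2\to0$ as $n\to\infty$. It is therefore enough to bound $m_0$ uniformly in $n$, where $m_j=E_\nu|x_j-x_j'|^{-1/2}$.

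Let $Y$ be Gaussian with variance at least one. For $0<z\le1$, the function $\phi(\cdot+z)-\phi$ equals $\pm z$, except on two intervals of length $z$ per period, on which it is affine between $z$ and $-z$. Hence $E|\phi(Y+z)-\phi(Y)|^{-1/2}\le z^{-1/2}+4$. By periodicity and symmetry,
$$
E|\phi(Y+z)-\phi(Y)|^{-1/2}\le|z|^{-1/2}+6\qquad\mbox{for }0<|z|\le\sqrt2 .
$$
For $j<n$, condition on $(x_{j+2},x'_{j+2})$. Then $x'_{j+1}$ is Gaussian with variance one, while $x_{j+1}-x'_{j+1}$ is fixed and has modulus at most $\la_{j+1}\alpha_{j+1}\le\sqrt2\alpha_j$. We obtain
$$
m_j\le\la_j^{-1/2}\big(m_{j+1}+6\alpha_j^{-1/2}\big).
$$
The variables $\phi(x_{n+1}/\alpha_n)$ and $\phi(x'_{n+1}/\alpha_n)$ are independent, with densities at most $2$ on $[0,1]$. So $m_n\le6(\la_n\alpha_n)^{-1/2}$. Iterating, we get $m_0\le6\sum_{j\ge0}\alpha_j^{1/2}$, as required.
\end{example}

\begin{example}\rm
\emph{The integrability of $\|\nabla u\|$ is optimal.}
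Let $0<p_0\le1/16$ and $0<p_{j+1}\le p_j/2$. Choose smooth functions $\psi_j$ with $|\psi_j|\le1/2$, $|\psi_j'|\le1/p_j$ and $\psi_j(x+1)=-\psi_j(x)$, such that $|\psi_j(x)|=1/2$ when ${\rm dist}(x,\Z)\ge p_j$. Put
$$
u=\sum_{j\ge0}2^{-j}\psi_j(2^{j+1}x_{j+1})e_j .
$$
The events $A_j=\{{\rm dist}(2^{j+1}x_{j+1},\Z)<p_j\}$ have probability at most $4p_j$, so almost surely only finitely many of them occur. Hence the operator defined by $\nabla u\,e_{j+1}=2\psi_j'(2^{j+1}x_{j+1})e_j$ is almost surely nilpotent and of finite rank, and condition (i) holds. The identity (\ref{ray}) follows by summation over $j$, because $E|\psi_j'(2^{j+1}x_{j+1}+c)|\le4$ for every $c\in\R$.

If $A_J$ is the last event to occur, then $\|\nabla u\|_{HS}\le4/p_J$. This gives
$$
\mu\{\|\nabla u\|_{HS}>t\}\le32/t .
$$
Moreover, given a nondecreasing $\Theta\ge0$ with $\liminf_{t\to\infty}\Theta(t)/t=0$, we can choose the $p_j$ so that $\sum p_j\Theta(4/p_j)<\infty$. Then $E\,\Theta(\|\nabla u\|_{HS})<\infty$.

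With probability at least $1/2$, no $A_j$ occurs. In that case $(2u,e_j)=\pm2^{-j}$ for all $j\ge0$, so $u(w+2u)=-u(w)$ and $U(w+2u)=U(w)$. The law of $w+2u$ is equivalent to $\mu$, and $u\ne0$ on this event. Hence $U$ has no almost sure left inverse.
\end{example}

\begin{example}\rm
\emph{Pointwise invertibility of $I_H+\nabla u$ is not necessary.}
Let $\chi:\R\to[0,1]$ be smooth and compactly supported, equal to one on some interval, with $E\chi(x_0)^2\le1/16$. For $j\ge2$ let $\alpha_j=c/(\sqrt j\log j)$, where $c>0$ is so small that $\alpha_j\le1$ and $\alpha_j\sup|\chi'|\le1/4$. Put
$$
u=\sum_{j\ge2}2\alpha_j\chi(x_{2j+1})\sin(x_{2j+2}/\alpha_j)\,e_{2j}.
$$
The derivative is bounded, so $u\in\calD$, and
$$
|(\nabla u\,\xi,e_{2j})|\le2\chi(x_{2j+1})|(\xi,e_{2j+2})|+\tfrac12|(\xi,e_{2j+1})| .
$$
For adapted $\xi$, the variable $(\xi,e_{2j+2})$ is independent of $x_{2j+1}$. Hence $\|\nabla u\,\xi\|_2^2\le\frac12\|\xi\|_2^2$, and by the proof of Corollary \ref{mean} all the statements of Theorem \ref{main} hold.

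However, $\nabla u\,e_{2j+2}=c_je_{2j}$, where the $c_j=2\chi(x_{2j+1})\cos(x_{2j+2}/\alpha_j)$ are independent. The events $\{c_j=0\}$ and $\{|c_j|\ge3/2\}$ have probabilities bounded away from zero. So almost surely, for every $n$, there is $j$ with $c_{j-1}=0$ and $|c_j|,\dots,|c_{j+n-1}|\ge3/2$. Then $Gh=e_{2j+2n}$ has a solution in the span of $e_{2j},e_{2j+2},\dots,e_{2j+2n}$ with $|h|\ge(3/2)^n$. Thus $G$ is almost surely not bounded below.

This shift also has no Sobolev regularity of positive order. The Ornstein--Uhlenbeck semigroup $(O_t)$ maps $\sin(x_{2j+2}/\alpha_j)$ to a function bounded by $\exp(-(1-e^{-2t})/2\alpha_j^2)$. For small $t$ it follows that
$$
\|u-O_tu\|_2^2\ge c'\sum_{j\ge1/t}\alpha_j^2\ge\frac{c''}{\log(1/t)},
$$
so $u\notin\DD_{2,s}(H)$ for every $s>0$.
\end{example}

\begin{remark}\label{rem}\rm
The differentiability of $V$ cannot be omitted from (iii). In Example \ref{tent}, take $\la_j=2$ and keep only the terms with $j<0$. The equations $x_j=y_j-g_j(x_{j+1})$ can then be solved one after the other, so $U$ is invertible. But a solution of $G\xi=e_0$ would have $|(\xi,e_j)|=2^{-j}$ for all $j\le0$, which is impossible in $H$.
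\end{remark}

\end{document}
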